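\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\nh}{\nabla_H}
\newcommand{\dz}{\partial_z}
\newcommand{\dt}{\partial_t}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[A short proof for the primitive equations]{A short proof of global
well-posedness for the 3D primitive equations with horizontal viscosity and
vertical diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Primitive equations; global well-posedness; horizontal viscosity;
vertical diffusivity; maximal regularity.}
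\subjclass[2020]{35Q35, 35Q86, 76D03, 86A05, 86A10.}

\begin{abstract}
We study the three-dimensional primitive equations in a periodic box, when the
velocity diffuses only horizontally and the temperature only vertically. Cao,
Li, Titi and Wang proved global well-posedness for data
$(v_0,T_0)\in H^1\cap L^\infty$ with $\dz v_0,\nh T_0\in L^q$ and
$v_0\in L^1_z(B^1_{q,2})$, where $2<q<\infty$. We give a short proof of their
theorem that uses no earlier result on the primitive equations. The estimate on
$\dz v$ is closed on its own. The momentum equation is then linear in $\nh v$,
and one Duhamel decomposition controls $\nh T$ on the whole time interval.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Large-scale flows of the ocean and the atmosphere occupy a thin layer, in which
the pressure is nearly hydrostatic. They are modelled by the primitive
equations; see \cite{Ped} for the physics and \cite{AG,LT} for rigorous
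derivations. Since turbulent mixing in such flows is far from isotropic, it is
natural to keep the dissipation in some directions only. The system studied
here is
\begin{gather}
\dt v+(v\cdot\nh)v+w\dz v+\nh p-\Delta_Hv+f_0\vec k\times v=0,\label{pe1}\\
\dz p+T=0,\qquad \nh\cdot v+\dz w=0,\label{pe2}\\
\dt T+v\cdot\nh T+w\dz T-\dz^2T=0.\label{pe3}
\end{gather}
The fluid has velocity $(v,w)=(v^1,v^2,w)$, pressure $p$ and temperature $T$.
We write $\nh=(\partial_x,\partial_y)$, $\Delta_H=\nh\cdot\nh$ and
$\vec k\times v=(-v^2,v^1)$, and $f_0$ is the Coriolis constant.

With dissipation in all directions, global weak solutions go back to
Lions--Temam--Wang \cite{LTW} and global strong solutions to Cao--Titi
\cite{CT07}; see also Kobelkov \cite{Kob} and Kukavica--Ziane \cite{KZ}. Full
viscosity with partial diffusivity was treated in \cite{CT12,CLT14a,CLT14b},
and recently by Wang--Ziane \cite{WZ}. Cao--Li--Titi \cite{CLT16,CLT17} removed
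the vertical viscosity in the presence of horizontal diffusivity, and
Hussein--Saal--Wrona \cite{HSW} adapted their strategy to the velocity equation
with no-slip side walls. For \eqref{pe1}--\eqref{pe3}, global well-posedness
was obtained by Cao--Li--Titi \cite{CLT20} when $v_0\in H^2$, and by
Cao--Li--Titi--Wang \cite{CLTW} for data close to $H^1$. Our purpose is to give
a simpler proof of the theorem of \cite{CLTW}.

Let $M=(0,1)^2$ and $\Omega=M\times(-h,h)$. All functions and function spaces
below are periodic, with period cell $M$ or $\Omega$. We require $v,p$ to be
even and $w,T$ to be odd in $z$. Denote the vertical mean by
$\bar f=\frac1{2h}\int_{-h}^hf\,dz$. Integrating \eqref{pe2} in $z$ turns the
problem into
\begin{gather}
\dt v+(v\cdot\nh)v+w\dz v-\Delta_Hv+f_0\vec k\times v=\nh(\Phi-P),
\qquad \nh\cdot\bar v=0,\label{m1}\\
\dt T+v\cdot\nh T+w\dz T-\dz^2T=0,\label{m2}\\
(v,T)|_{t=0}=(v_0,T_0),\label{m3}
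\end{gather}
where $w$, $\Phi$ and $P=P(x,y,t)$ are determined by
\begin{equation}\label{aux}
\begin{gathered}
w=-\int_{-h}^z\nh\cdot v\,d\xi,\qquad \dz\Phi=T,\qquad\bar\Phi=0,\\
-\Delta_HP=\nh\cdot\big(\nh\cdot\overline{v\otimes v}
+f_0\vec k\times\bar v\big),\qquad\int_MP=0.
\end{gathered}
\end{equation}
This is the formulation of \cite{CLTW}: up to a function of time, $P-\Phi$ is
the pressure $p_s-\int_{-h}^zT\,d\xi$ used there.

We write $\|\cdot\|_r$ and $\|\cdot\|_{r,M}$ for the norms of $L^r(\Omega)$ and
$L^r(M)$, and
\[
\|f\|_{a,r}=\big\|\,\|f(\cdot,z)\|_{r,M}\big\|_{L^a(-h,h)}
\]
for the mixed norm. Its first index is vertical and its second is horizontal.
We also set $\jb f=(1+|f|^2)^{1/2}$.

\begin{definition}\label{def}
Let $q\in(2,\infty)$. A strong solution of \eqref{m1}--\eqref{aux} on
$(0,\cT)$ is a pair $(v,T)$, with $v$ even and $T$ odd in $z$, such that
\begin{gather*}
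v,T\in L^\infty(0,\cT;H^1)\cap C([0,\cT];L^2),\qquad
T\in L^\infty(0,\cT;L^\infty),\\
\dz v,\nh T\in L^\infty(0,\cT;L^q),\qquad \nh v,\dz T\in L^2(0,\cT;H^1),\qquad
\dt v,\dt T\in L^2(0,\cT;L^2),
\end{gather*}
which satisfies \eqref{m1}--\eqref{m2} almost everywhere and takes the data
\eqref{m3}. It is global if this holds for every finite $\cT$.
\end{definition}

\begin{theorem}[Cao--Li--Titi--Wang \cite{CLTW}]\label{thm}
Let $q\in(2,\infty)$. Suppose that $v_0$ is even and $T_0$ is odd in $z$, that
$\nh\cdot\bar v_0=0$, and that
\[
v_0,T_0\in H^1(\Omega)\cap L^\infty(\Omega),\qquad
\dz v_0,\nh T_0\in L^q(\Omega),\qquad v_0\in L^1_z(B^1_{q,2}(M)).
\]
Then \eqref{m1}--\eqref{aux} has exactly one global strong solution. It depends
continuously on the data: any two such solutions satisfy
\begin{equation}\label{stab}
\sup_{0\le t\le\cT}\|(v-\tilde v,T-\tilde T)\|_2\le
C\|(v_0-\tilde v_0,T_0-\tilde T_0)\|_2,
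\end{equation}
where $C$ depends only on $q,h,f_0,\cT$ and the above norms of the data.
\end{theorem}

\begin{remark}
The Besov hypothesis will be used only to ensure that
\begin{equation}\label{b}
b(t):=\|\nh\nh\cdot e^{t\Delta_H}v_0\|_{1,q}\quad\text{belongs to }
L^2(0,\infty).
\end{equation}
The theorem therefore holds with \eqref{b} in its place. This condition
restricts only the horizontal divergence of $v_0$.
\end{remark}

The proof in \cite{CLTW} starts from the $H^2$ theorem of \cite{CLT20} and from
the bound $\|v\|_r\le C\sqrt r$, quoted from the same paper. It estimates
$\dz v$ jointly with two auxiliary functions, the horizontal curl and a
corrected horizontal divergence, using a logarithmic Sobolev inequality and a
logarithmic Gronwall lemma. It then proves one parabolic estimate for $v$, and
a second one for the auxiliary functions away from $t=0$. Finally it estimates
$\nh T$ twice, for short and for long times. We change the order of the
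estimates, so that the $H^1$ bound comes last, and rely on two observations.

First, the estimate on $\dz v$ closes by itself. Its critical term
$\int|v|^2|\dz v|^q$ requires only the norm $\|v\|_{\infty,r}$ with $r$ finite,
and this norm costs only a power $1/r$ of the quantity being estimated. Taking
$r$ to be the logarithm of that quantity removes the cost.

Second, once $\dz v$ is controlled, the nonlinearity $N$ of the momentum
equation is linear in $\nh v$. Duhamel's formula splits $v$ into three parts,
generated by the data, by the temperature and by $N$. Because $T$ is bounded, a
linear Volterra inequality bounds $N$ in $L^2_t(L^q)$ with no reference to
$\nh T$. One differential inequality then controls $\nh T$ for all times, and
the remaining bounds are $L^2$ estimates for the heat equation. The $H^2$
theory, the auxiliary functions, the logarithmic lemmas and the separation into
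short and long times are not needed.

Several ideas are borrowed. The $\sqrt r$ bound and the approximation by
vanishing viscosity are due to Cao--Li--Titi \cite{CLT16}. We reprove the bound,
using the embedding $W^{1,1}(M)\subset L^2(M)$ to treat $P$ and $\Phi$ alike.
Choosing a Lebesgue exponent logarithmically is the device of Yudovich
\cite{Yud}. Isolating a temperature-dependent part of $v$, which is Lipschitz
up to a logarithm as in Beale--Kato--Majda \cite{BKM}, was done in
\cite{CLT20,CLTW} by an elliptic decomposition; ours is parabolic. From
\cite{CLTW} we take the use of maximal regularity together with the Besov
hypothesis, the vertical integrations by parts in the estimate on $\nh T$, and
the uniqueness argument. Maximal regularity plays a similar role for the
two-dimensional Boussinesq system; see, e.g., \cite{Zhou}.

Section \ref{sec2} contains the linear tools, all of which are classical.
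Section \ref{sec3} constructs smooth approximate solutions and proves the a
priori estimates. Theorem \ref{thm} is deduced in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

The exponent $q\in(2,\infty)$ is fixed from now on.

\begin{lemma}
For functions $f$ on $\Omega$,
\begin{align}
\|f\|_{\infty,r}&\le C\|(f,\dz f)\|_{1,r},&&1\le r\le\infty,\label{vert}\\
\|f\|_{2,r}&\le C_r\|f\|_2^{2/r}\|(f,\nh f)\|_2^{1-2/r},&&2\le r<\infty.
\label{gn}
\end{align}
If $\bar f=0$, only $\dz f$ is needed on the right of \eqref{vert}. For
functions $g$ of mean zero on $M$,
\begin{equation}\label{sob}
\|g\|_{2,M}\le C\|\nh g\|_{1,M},\qquad\|g\|_{\infty,M}\le C\|\nh g\|_{q,M}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{vert} follows from $|f|\le|\bar f|+\int_{-h}^h|\dz f|\,dz$.
For \eqref{gn}, apply the two-dimensional Gagliardo--Nirenberg inequality for
each $z$, and then H\"older's inequality in $z$. The inequalities \eqref{sob}
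are those of Sobolev--Poincar\'e and Morrey.
\end{proof}

One identity underlies all our $L^r$ estimates.

\begin{lemma}\label{energy}
Let $v,w$ and the vector field $f$ be smooth, with $\nh\cdot v+\dz w=0$ and
\[
\dt f+(v\cdot\nh)f+w\dz f-\nu_H\Delta_Hf-\nu_z\dz^2f=F
\]
for constants $\nu_H,\nu_z\ge0$. For $r\ge2$ put $\psi=\jb f^{r-2}f$,
$D_H=\int_\Omega\nh\psi:\nh f$ and $D_z=\int_\Omega\dz\psi\cdot\dz f$. Then
\[
\frac1r\frac d{dt}\|\jb f\|_r^r+\nu_HD_H+\nu_zD_z=\int_\Omega F\cdot\psi .
\]
Moreover, for $(\partial,D)=(\nh,D_H)$ and for $(\partial,D)=(\dz,D_z)$,
\begin{equation}\label{diss}
\int_\Omega\jb f^{r-2}|\partial f|^2\le D,\qquad
\int_\Omega\jb f^{2-r}|\partial\psi|^2\le(r-1)D,\qquad
|\partial\psi|\le(r-1)\jb f^{r-2}|\partial f|.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation by $\psi$ and integrate by parts. The Jacobian of the map
$f\mapsto\psi$ is symmetric, with eigenvalues between $\jb f^{r-2}$ and
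$(r-1)\jb f^{r-2}$. This gives \eqref{diss}.
\end{proof}

For $\eps\in(0,1]$ let
\[
S(t)=e^{t(\Delta_H+\eps\dz^2)},\qquad(S*F)(t)=\int_0^tS(t-s)F(s)\,ds.
\]

\begin{lemma}\label{heat}
The operator $S(t)$ is a contraction for every norm $\|\cdot\|_{a,r}$. With
constants independent of $\eps$ and $t$, and for smooth $F$,
\begin{align}
\|\nh^kS(t)f\|_{a,\infty}&\le Ct^{-\frac k2-\frac1r}\|f\|_{a,r},
&&k=1,2,\quad1\le a,r\le\infty,\label{smooth}\\
\|\nh^2S*F\|_{L^\gamma(0,t;L^r)}&\le C_{\gamma,r}\|F\|_{L^\gamma(0,t;L^r)},
&&1<\gamma,r<\infty.\label{mr}
\end{align}
The function $b$ of \eqref{b} satisfies
$\|b\|_{L^2(0,\infty)}\le C\|v_0\|_{L^1_z(B^1_{q,2}(M))}$.
\end{lemma}

\begin{proof}
The operator $S(t)$ is the horizontal convolution with the heat kernel
$\Gamma_t$ of $M$, followed by a vertical convolution with a probability
density. The contraction property and \eqref{smooth} follow from Young's
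inequality and the bound $\|\nh^k\Gamma_t\|_{r',M}\le Ct^{-k/2-1/r}$.

The maximal regularity theorem \cite[Theorem 7.3]{LR} states that the solution
of $\dt f-\Delta f=F$, $f(0)=0$, on $\mathbb R^3$ obeys
$\|\nabla^2f\|_{L^\gamma(0,t;L^r)}\le C_{\gamma,r}\|F\|_{L^\gamma(0,t;L^r)}$.
If instead $f$ is smooth and periodic, apply this to $\chi(\cdot/R)f$ with
$0\ne\chi\in C_c^\infty(\mathbb R^3)$, divide by $R^{3/r}$, and let
$R\to\infty$. The terms containing derivatives of $\chi$ disappear, and we
obtain the same estimate on a period cell, with a constant independent of the
periods. The substitution $z=\sqrt\eps\,\zeta$ now gives \eqref{mr}.

Finally, $B^1_{q,2}(M)$ is the real interpolation space
$(L^q(M),W^{2,q}(M))_{1/2,2}$; see \cite{ST}. Its norm is thus equivalent to
the $L^2(0,\infty)$ norm of $K(t,g)/t$, where
$K(t,g)=\inf_{g=g_0+g_1}(\|g_0\|_{q,M}+t\|g_1\|_{W^{2,q}(M)})$. The kernel bound
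gives $\|\nh^2e^{t\Delta_H}g\|_{q,M}\le CK(t,g)/t$. Take $g=v_0(\cdot,z)$,
integrate in $z$, and use Minkowski's inequality.
\end{proof}

\section{A priori estimates}\label{sec3}

For $\eps\in(0,1]$ we consider the regularized system
\begin{align}
\dt v-\Delta_Hv-\eps\dz^2v&=\nh\Phi+N,\qquad\nh\cdot\bar v=0,\label{r1}\\
\dt T-\eps\Delta_HT-\dz^2T&=-v\cdot\nh T-w\dz T,\label{r2}
\end{align}
with $v$ even, $T$ odd, $w,\Phi,P$ as in \eqref{aux}, and
$N=-(v\cdot\nh)v-w\dz v-f_0\vec k\times v-\nh P$. The vertical mean of
$(v\cdot\nh)v+w\dz v$ is $\nh\cdot\overline{v\otimes v}$. Hence
\begin{equation}\label{N}
N=-\mathbb P\big[(v\cdot\nh)v+w\dz v+f_0\vec k\times v\big],\qquad
\mathbb Pf=f-\nh\Delta_H^{-1}\nh\cdot\bar f.
\end{equation}
The projection $\mathbb P$ is bounded on every $H^m(\Omega)$ and, by the
Calder\'on--Zygmund theorem, on $L^q(\Omega)$.

\begin{proposition}\label{local}
Let $v_0,T_0$ be smooth, even and odd in $z$ respectively, with
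$\nh\cdot\bar v_0=0$. Then \eqref{r1}--\eqref{r2} has a smooth solution
$U=(v,T)$ with these data on an interval $[0,\cT^*)$, where either
$\cT^*=\infty$ or $\int_0^{\cT^*}\|U\|_{H^1}^2\|U\|_{H^2}^2\,dt=\infty$.
\end{proposition}

\begin{proof}
The embedding $H^{1/2}(M)\subset L^4(M)$ gives
$\|f\|_{2,4}\le C\|f\|_{H^{1/2}}$. Use this with \eqref{vert}, recalling that
$\bar w=0$ and $\dz w=-\nh\cdot v$. For $|\alpha|+|\beta|\le m-1$ we get, by
interpolation,
\[
\|\partial^\alpha(v,w)\|_{\infty,4}\|\partial^\beta\nabla U\|_{2,4}
\le C\|U\|_{H^{|\alpha|+3/2}}\|U\|_{H^{|\beta|+3/2}}
\le C\|U\|_{H^{3/2}}\|U\|_{H^{m+1/2}}.
\]
By the Leibniz rule, the $H^{m-1}$ norm of the right-hand sides of
\eqref{r1}--\eqref{r2} is therefore at most
$C_m\big(\|U\|_{H^m}+\|U\|_{H^{3/2}}\|U\|_{H^m}^{1/2}\|U\|_{H^{m+1}}^{1/2}\big)$.
Take the $H^m$ inner product with $U$, and absorb $\|U\|_{H^{m+1}}$ in the
dissipation $\eps\|\nabla U\|_{H^m}^2$. Since
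$\|U\|_{H^{3/2}}^4\le\|U\|_{H^1}^2\|U\|_{H^2}^2$, this gives
\begin{equation}\label{Hm}
\frac d{dt}\|U\|_{H^m}^2\le
C_{m,\eps}\big(1+\|U\|_{H^1}^2\|U\|_{H^2}^2\big)\|U\|_{H^m}^2,\qquad m\ge2.
\end{equation}
The Fourier--Galerkin approximations preserve the parities and the constraint
on $\bar v$, and they also satisfy \eqref{Hm}. The case $m=2$ bounds them on an
interval whose length depends on the data only through $\|U(0)\|_{H^2}$. The
other cases bound all their derivatives on that interval, so a subsequence
converges to a smooth solution. We can repeat the construction as long as
$\|U\|_{H^2}$ stays bounded, and \eqref{Hm} yields the stated alternative.
\end{proof}

In the rest of this section $(v,T)$ is this solution, $\cT<\cT^*$, and all
estimates are on $[0,\cT]$. With $b$ as in \eqref{b}, we assume that
\begin{equation}\label{M0}
\|(v_0,T_0)\|_{H^1\cap L^\infty}+\|(\dz v_0,\nh T_0)\|_q
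+\|b\|_{L^2(0,\infty)}\le M_0.
\end{equation}
Constants $C$ depend only on $q,h,f_0,M_0$ and an upper bound for $\cT$. They
are independent of $\eps$ and of the variable exponent $r$.

\subsection{A priori $L^\infty_t(L^r)$ estimate on $v$}

\begin{proposition}\label{Lr}
We have $\|T\|_\infty+\|\Phi\|_\infty\le C$, and $\|\jb v\|_r\le C\sqrt r$ for
all $r\in[2,\infty)$.
\end{proposition}

\begin{proof}
The first bound follows from the maximum principle for \eqref{r2}. For the
second we apply Lemma \ref{energy} to $f=v$. The Coriolis term is orthogonal to
$\psi$, so
\begin{equation}\label{vr}
\frac1r\frac d{dt}\|\jb v\|_r^r+D_H\le\int_\Omega\nh(\Phi-P)\cdot\psi.
\end{equation}
We use this with $r=2$, then with $r=4$, and then with general $r$.

For $r=2$, the term with $P$ vanishes because $\nh\cdot\bar v=0$, and the term
with $\Phi$ is at most $C\|\nh v\|_2$. Thus
$\sup_t\|v\|_2^2+\int_0^\cT\|\nh v\|_2^2\,dt\le C$.

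For $r=4$, let $\sigma=\big(\overline{\jb v^2}\big)^{1/2}\ge1$. The
Calder\'on--Zygmund theorem applied to \eqref{aux} gives
$\|P\|_{3,M}\le C\|\sigma\|_{6,M}^2$. Integrate by parts in \eqref{vr}, and use
\eqref{diss} and the Young, H\"older and Gagliardo--Nirenberg inequalities:
\[
\frac d{dt}\|\jb v\|_4^4+D_H\le C\int_M(1+P^2)\sigma^2\le C\|\sigma\|_{6,M}^6
\le C\|\sigma\|_{4,M}^4\|\sigma\|_{H^1(M)}^2 .
\]
Since $\sigma^4\le\overline{\jb v^4}$ and
$|\nh\sigma|^2\le\overline{|\nh v|^2}$, the right-hand side is at most
$C(1+\|\nh v\|_2^2)\|\jb v\|_4^4$. Gronwall's inequality gives
$\int_0^\cT D_H\,dt\le C$. By \eqref{aux} and \eqref{diss},
\begin{equation}\label{P}
\int_0^\cT\|\nh P\|_{2,M}^2\,dt\le
C\int_0^\cT\big(\big\||v||\nh v|\big\|_2^2+\|v\|_2^2\big)dt\le C.
\end{equation}

Now let $r\ge2$ be arbitrary. As $\nh P$ has mean zero on $M$, the first
inequality in \eqref{sob} gives, for each $z$,
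\[
\Big|\int_M\nh P\cdot\psi\Big|\le\|\nh P\|_{2,M}\Big\|\psi-\int_M\psi\Big\|_{2,M}
\le C\|\nh P\|_{2,M}\|\nh\psi\|_{1,M}.
\]
Put $\kappa(t)=1+\|\nh P\|_{2,M}$. Integrating the term with $\Phi$ by parts
and using \eqref{diss}, we bound the right-hand side of \eqref{vr} by
\[
C\kappa\|\nh\psi\|_1\le C\kappa\Big(rD_H\int_\Omega\jb v^{r-2}\Big)^{1/2}
\le D_H+Cr\kappa^2\|\jb v\|_r^{r-2}.
\]
Therefore $\frac d{dt}\|\jb v\|_r^2\le Cr\kappa^2$, and \eqref{P} completes the
proof.
\end{proof}

\subsection{A priori $L^\infty_t(L^q)$ estimate on $\dz v$}

\begin{proposition}\label{propu}
The function $u=\dz v$ satisfies
\[
\sup_{0\le t\le\cT}\big(\|u\|_q+\|v\|_{\infty,2q}\big)
+\int_0^\cT\big(\|\nh u\|_2^2+\|u\|_{q,2q}^4\big)dt\le C.
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{r1} in $z$ shows that Lemma \ref{energy} applies to
$f=u$, with $(\nu_H,\nu_z)=(1,\eps)$ and
\[
F=\nh T+(\nh\cdot v)u-(u\cdot\nh)v-f_0\vec k\times u.
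\]
We use it with the exponent $q$. Moving the horizontal derivatives off $T$ and
$v$ gives
$\int_\Omega F\cdot\psi\le C\int_\Omega\jb v\jb u^{q-1}|\nh u|$.
Set $g=\jb u^{q/2}$, $A=e^4+\|g\|_2^2$ and $D=D_H$. By \eqref{diss}, Young's
inequality and \eqref{gn},
\begin{equation}\label{A}
A'+D\le C\int_\Omega\jb v^2g^2,\qquad\|g\|_{2,4}^4\le CA(A+D).
\end{equation}

Let $r\ge4$. By \eqref{vert} applied to $\jb v^r$, and Proposition \ref{Lr},
\[
\sup_z\int_M\jb v^r\le Cr\int_\Omega\jb v^r\jb u
\le Cr\|\jb v\|_{2r}^r\|\jb u\|_2\le Cr(C\sqrt r)^rA^{1/2}.
\]
Taking the power $2/r$, we find
\begin{equation}\label{slice}
\|\jb v\|_{\infty,r}^2\le CrA^{1/r}.
\end{equation}
H\"older's inequality, \eqref{slice} and the second bound in \eqref{A} now give
\[
\int_\Omega\jb v^2g^2\le\|\jb v\|_{\infty,r}^2\|g\|_2^{2-\frac8r}
\|g\|_{2,4}^{\frac8r}\le CrA^{1+\frac1r}\Big(1+\frac DA\Big)^{\frac2r}.
\]
At each time choose $r=\log A\ge4$, so that $A^{1/r}=e$. Young's inequality with
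exponents $r/2$ and $r/(r-2)$ yields
\[
A'+D\le CrA\Big(1+\frac DA\Big)^{\frac2r}
\le\frac{A+D}2+(Cr)^{\frac r{r-2}}A\le\frac D2+CA\log A,
\]
because $(Cr)^{2/(r-2)}$ is bounded for $r\ge4$. Hence $(\log\log A)'\le C$, and
so $\sup_tA+\int_0^\cT D\,dt\le C$. The proposition follows from
$\|\nh u\|_2^2\le D$, from \eqref{slice} with $r=2q$, and from
$\|u\|_{q,2q}^{2q}\le\|g\|_{2,4}^4\le C(1+D)$, since $2q>4$.
\end{proof}

\subsection{Anisotropic parabolic estimate on $v$}

Duhamel's formula for \eqref{r1} reads
\[
v=v_I+v_T+v_N,\qquad v_I=S(t)v_0,\quad v_T=S*\nh\Phi,\quad v_N=S*N.
\]
By Lemma \ref{heat} and \eqref{M0},
\begin{equation}\label{vI}
\|\nh v_I\|_2\le C,\qquad\|\nh v_I\|_\infty\le Ct^{-1/2},\qquad
\|\nh\nh\cdot v_I\|_{1,q}\le b(t).
\end{equation}
Since $\nh v_T=\nh^2S*\Phi$ and $\Phi$ is bounded, \eqref{mr} gives
\begin{equation}\label{vT}
\int_0^\cT\|\nh v_T\|_{2q}^4\,dt\le C.
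\end{equation}

\begin{proposition}\label{propN}
We have $\int_0^\cT\big(\|N\|_q^2+\|\nh^2v_N\|_q^2\big)dt\le C$.
\end{proposition}

\begin{proof}
We estimate the terms in \eqref{N} by Proposition \ref{propu}. First,
\[
\|(v\cdot\nh)v\|_q\le\|v\|_{\infty,2q}\|\nh v\|_{q,2q}
\le C\big(\|\nh v_I\|_{2q}+\|\nh v_T\|_{2q}+\|\nh v_N\|_{q,\infty}\big),
\]
and $\|\nh v_I\|_{2q}\le Ct^{-\frac12+\frac1{2q}}$ by interpolation in
\eqref{vI}. Next, $|w|\le\int_{-h}^h|\nh\cdot v|\,dz$, so
\[
\|wu\|_q\le C\big(\|\nh\cdot v_I\|_{1,\infty}+\|\nh v_N\|_{1,\infty}\big)\|u\|_q
+C\|\nh v_T\|_{1,2q}\|u\|_{q,2q},
\]
and $\|\nh\cdot v_I\|_{1,\infty}\le Cb$ by \eqref{sob} and \eqref{vI}. The
Coriolis term is bounded in $L^q$. Altogether
$\|N\|_q\le C\ell+C\|\nh v_N\|_{q,\infty}$, where
\[
\ell(t)=1+t^{-\frac12+\frac1{2q}}+b+\|\nh v_T\|_{2q}\big(1+\|u\|_{q,2q}\big).
\]
By \eqref{M0}, \eqref{vT} and Proposition \ref{propu},
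$\|\ell\|_{L^2(0,\cT)}\le C$. Applying \eqref{smooth} to $v_N=S*N$, we reach the
linear inequality
\[
\|N(t)\|_q\le C\ell(t)+C\int_0^t(t-s)^{-\frac12-\frac1q}\|N(s)\|_q\,ds.
\]
Multiply it by $e^{-\lambda t}$ and take the $L^2(0,\cT)$ norm. Since $q>2$, the
kernel $e^{-\lambda t}t^{-1/2-1/q}$ has $L^1$ norm at most
$C\lambda^{1/q-1/2}$. For large $\lambda$, Young's convolution inequality
therefore lets us absorb the last term. This bounds $N$, and \eqref{mr} then
bounds $\nh^2v_N$.
\end{proof}

\subsection{Global in time estimate on $\nh T$}

\begin{proposition}\label{propT}
We have
\[
\sup_{0\le t\le\cT}\|\nh T\|_q
+\int_0^\cT\big(\|\dz\nh T\|_2^2+\|w\|_\infty^2\big)dt\le C.
\]
\end{proposition}

\begin{proof}
Put $G=\nh T$, $y=\|\jb G\|_q$ and $Y(t)=e+\sup_{s\le t}y(s)^2$. We begin with a
Lipschitz bound for $v_T$. We have $\|\Phi(s)\|_\infty\le C$ and
$\|\nh\Phi(s)\|_{\infty,q}\le Cy(s)\le CY(t)$ for $s\le t$. Insert each of these
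in \eqref{smooth}, and split the time integral at $\tau=Y(t)^{-2q/(q-2)}$:
\begin{equation}\label{log}
\|\nh v_T(t)\|_\infty\le
C\int_0^t\min\big\{\tau^{-1},\,Y(t)\tau^{-\frac12-\frac1q}\big\}\,d\tau
\le C\log Y(t).
\end{equation}

By \eqref{r2}, Lemma \ref{energy} applies to $f=G$, with
$(\nu_H,\nu_z)=(\eps,1)$ and $F=-\sum_jG_j\nh v^j-\dz T\,\nh w$. Take the
exponent $q$, write $D=D_z$, and integrate the last term by parts in $z$:
\begin{equation}\label{G}
\frac1q\frac d{dt}y^q+D\le\int_\Omega|\nh v|\,G\cdot\psi
+\int_\Omega T\,\dz(\nh w\cdot\psi).
\end{equation}
The functions $G$, $\psi$ and $\nh w$ are odd in $z$, so they vanish at $z=0$.
In particular,
$0\le G\cdot\psi\le q\int_{-h}^h\jb G^{q-1}|\dz G|\,dz$. Together with
\eqref{diss}, \eqref{vI}, \eqref{log} and \eqref{sob}, this gives
\begin{align*}
\int_\Omega|\nh v|\,G\cdot\psi
&\le\|\nh(v_I+v_T)\|_\infty y^q
+C\|\nh v_N\|_{1,\infty}\int_\Omega\jb G^{q-1}|\dz G|\\
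&\le C(t^{-1/2}+\log Y)y^q+C\|\nh^2v_N\|_q\,y^{q/2}D^{1/2}.
\end{align*}
Similarly, since $T$ is bounded and $\dz w=-\nh\cdot v$, the last term of
\eqref{G} is at most
\begin{align*}
C\int_M\Big(\int_{-h}^h|\nh\nh\cdot v|\,dz\Big)\Big(\int_{-h}^h|\dz\psi|\,dz\Big)
&\le C\|\nh\nh\cdot v\|_{1,q}\|\dz\psi\|_{\frac q{q-1}}\\
&\le C\|\nh\nh\cdot v\|_{1,q}\,y^{q/2-1}D^{1/2}.
\end{align*}
Here we used the H\"older and Minkowski inequalities and \eqref{diss}. Absorb
$D^{1/2}$ by Young's inequality and divide by $y^{q-2}$ to obtain
\begin{equation}\label{y}
\frac d{dt}y^2+y^{2-q}D\le
C\big(t^{-1/2}+\log Y+\|\nh^2v_N\|_q^2\big)y^2+C\|\nh\nh\cdot v\|_{1,q}^2.
\end{equation}
By \eqref{vI}, Proposition \ref{propN}, and \eqref{mr} applied to $v_T$,
\begin{equation}\label{div}
\int_0^t\|\nh\nh\cdot v\|_{1,q}^2\,ds\le C+C\int_0^t\|\nh\Phi\|_q^2\,ds
\le C+C\int_0^tY\,ds.
\end{equation}
Let $\mu=C(1+t^{-1/2}+\|\nh^2v_N\|_q^2)$, so that $\int_0^\cT\mu\,dt\le C$.
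Integrating \eqref{y} gives
\[
e+y(t)^2+\int_0^ty^{2-q}D\,ds\le Z(t):=C+\int_0^t\mu\,Y\log Y\,ds.
\]
As $Z$ is nondecreasing, $Y\le Z$. Hence $(\log\log Z)'\le\mu$ and $Z\le C$.
This bounds $y$ and $\int_0^\cT D\,dt$, and $\|\dz\nh T\|_2^2\le D$. Finally,
$\|w\|_\infty\le C\|\nh\nh\cdot v\|_{1,q}$ by \eqref{sob}, so \eqref{div} gives
the bound on $w$.
\end{proof}

\subsection{Overall a priori estimates}

\begin{proposition}\label{all}
We have $\cT^*=\infty$ and, for every finite $\cT$,
\begin{multline*}
\sup_{0\le t\le\cT}\big(\|(v,T)\|_{H^1}+\|T\|_\infty+\|(\dz v,\nh T)\|_q\big)\\
+\int_0^\cT\big(\|(\nh v,\dz T)\|_{H^1}^2+\|(\dt v,\dt T)\|_2^2
+\eps^2\|(v,T)\|_{H^2}^2\big)dt\le C.
\end{multline*}
\end{proposition}

\begin{proof}
Squaring an equation $\dt f-\nu_H\Delta_Hf-\nu_z\dz^2f=F$ and integrating by
parts gives
\[
\frac d{dt}\big(\nu_H\|\nh f\|_2^2+\nu_z\|\dz f\|_2^2\big)+\|\dt f\|_2^2
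+\nu_H^2\|\nh^2f\|_2^2+\nu_z^2\|\dz^2f\|_2^2\le\|F\|_2^2.
\]
In \eqref{r1}, $F=\nh\Phi+N$ is bounded in $L^2(0,\cT;L^2)$ by Propositions
\ref{propN} and \ref{propT}. In \eqref{r2},
\[
\|F\|_2\le\|v\|_{\frac{2q}{q-2}}\|\nh T\|_q+\|w\|_\infty\|\dz T\|_2
\le C+\|w\|_\infty\|\dz T\|_2,
\]
and Gronwall's inequality applies by Proposition \ref{propT}. Combined with
Propositions \ref{Lr}, \ref{propu} and \ref{propT}, these two estimates give
the stated bound for $\cT<\cT^*$. If $\cT^*$ were finite, the bound would be
uniform as $\cT\uparrow\cT^*$, contradicting Proposition \ref{local}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec4}

\noindent\textbf{Global existence.}
By Lemma \ref{heat}, the data satisfy \eqref{M0} for some $M_0$. The smooth data
$e^{\eps\Delta}(v_0,T_0)$ have the same parities, obey the same constraint, and
satisfy \eqref{M0} with the same $M_0$. Let $U^\eps=(v^\eps,T^\eps)$ be the
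corresponding solutions of \eqref{r1}--\eqref{r2}. They are global and satisfy
Proposition \ref{all} uniformly in $\eps$.

By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, bounded subsets of
$L^\infty(0,\cT;H^1)\cap H^1(0,\cT;L^2)$ are relatively compact in
$C([0,\cT];L^2)$. Thus, along a sequence $\eps\to0$, we have $U^\eps\to U=(v,T)$
in $C([0,\cT];L^2)$ and $w^\eps\rightharpoonup w$ in $L^2(0,\cT;L^2)$, for every
$\cT$. The limit takes the data \eqref{m3}. By weak lower semicontinuity it
satisfies the bounds of Proposition \ref{all} with $\eps=0$, so it has the
regularity in Definition \ref{def}.

The transport terms equal
$\nh\cdot(v^\eps\otimes U^\eps)+\dz(w^\eps U^\eps)$. Each product has one
strongly and one weakly convergent factor, so these terms converge in
distributions. So do $\Phi^\eps$ and $P^\eps$, by \eqref{aux}, and the terms
with the coefficient $\eps$ tend to zero. Hence \eqref{m1}--\eqref{m2} hold in
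distributions. All their terms are integrable functions, so they hold almost
everywhere.

\medskip
\noindent\textbf{Uniqueness and continuous dependence.}
Let $(v,T)$ and $(\tilde v,\tilde T)$ be strong solutions, and put
$(V,W,\Theta)=(v-\tilde v,w-\tilde w,T-\tilde T)$. Then
\begin{gather*}
\begin{aligned}
\dt V+(v\cdot\nh)V+w\dz V-\Delta_HV&+f_0\vec k\times V+\nh(P-\tilde P)\\
&=\nh(\Phi-\tilde\Phi)-(V\cdot\nh)\tilde v-W\dz\tilde v,
\end{aligned}\\
\dt\Theta+v\cdot\nh\Theta+w\dz\Theta-\dz^2\Theta=-V\cdot\nh\tilde T-W\dz\tilde T.
\end{gather*}
For almost every $t$, the velocities (including $w$ and $\tilde w$) and the
temperatures lie in $H^1\subset L^6$. We may therefore test these equations with
$V$ and $\Theta$, and the transport, Coriolis and $P-\tilde P$ terms on the left
vanish. Let $\rho=2q/(q-2)$. H\"older's inequality, after an integration by
parts in the terms with $\Phi-\tilde\Phi$ and $\dz\tilde T$, gives
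\begin{align*}
\frac12\frac d{dt}\|V\|_2^2+\|\nh V\|_2^2
&\le C\|\Theta\|_2\|\nh V\|_2+\|\nh\tilde v\|_{\infty,2}\|V\|_{2,4}^2\\
&\qquad+\|W\|_{\infty,2}\|\dz\tilde v\|_{2,q}\|V\|_{2,\rho},\\
\frac12\frac d{dt}\|\Theta\|_2^2+\|\dz\Theta\|_2^2
&\le\|V\|_{2,\rho}\|\nh\tilde T\|_{2,q}\|\Theta\|_{\infty,2}
+\|\tilde T\|_\infty\|\dz(W\Theta)\|_1.
\end{align*}
Since $W$ and $\Theta$ are odd, \eqref{vert} gives
$\|W\|_{\infty,2}\le C\|\nh V\|_2$ and
$\|\Theta\|_{\infty,2}\le C\|\dz\Theta\|_2$, and hence
$\|\dz(W\Theta)\|_1\le C\|\nh V\|_2\|\dz\Theta\|_2$. It also gives
$\|\nh\tilde v\|_{\infty,2}\le C\|\nh\tilde v\|_{H^1}$. By \eqref{gn} and Young's
inequality,
\begin{align*}
\frac d{dt}\|V\|_2^2+\|\nh V\|_2^2
&\le K\big(1+\|\nh\tilde v\|_{H^1}^2\big)\big(\|V\|_2^2+\|\Theta\|_2^2\big),\\
\frac d{dt}\|\Theta\|_2^2&\le K\big(\|V\|_2^2+\|\nh V\|_2^2\big),
\end{align*}
where $K\ge1$ depends only on $q$, $h$ and
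$\sup_t\big(\|(\dz\tilde v,\nh\tilde T)\|_q+\|\tilde T\|_\infty\big)$. Add $K$
times the first inequality to the second. Since
$\nh\tilde v\in L^2(0,\cT;H^1)$, Gronwall's inequality gives \eqref{stab}, with
a constant depending on the norms of $(\tilde v,\tilde T)$ in Definition
\ref{def}. In particular, strong solutions are unique. So $(\tilde v,\tilde T)$
is the solution constructed above, and Proposition \ref{all} bounds those norms
in terms of the data. \qed

\end{document}
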